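\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\RealPart}{Re}
\DeclareMathOperator{\ImaginaryPart}{Im}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defin}[1]{\textbf{#1}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{againA}{Theorem~\ref{thm:A}}
\newtheorem*{againB}{Theorem~\ref{thm:B}}

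\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\title{On Bourgeois contact structures and inverse monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Lisi, Marinkovi\'c and Niederkr\"uger proved that inverting the
  monodromy of a contact open book on $V$ leaves the Bourgeois contact
  manifold $V\times\TT^2$ unchanged.  We give a shorter proof.  The
  Bourgeois structure depends only on the symplectic forms of the
  pages, and once this is known, the theorem reduces to complex
  conjugation.  An appendix supplies the standard fact that a
  Liouville open book is determined by its page and monodromy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Building on work of Lutz \cite{Lutz}, Bourgeois \cite{Bourgeois}
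showed how an open book supporting a contact manifold $(V,\xi)$ gives
rise to a contact structure on $V\times\TT^2$.  Describe the open book
by a function $f=f_x+if_y\colon V\to\CC$, and let
$w=\varphi_1+i\varphi_2$ be the coordinate on
$\TT^2=\CC/2\pi(\ZZ+i\ZZ)$.  His structure is the kernel of
\begin{equation}\label{eq:B}
  B(\beta,f) := \beta+\RealPart(f\,dw)
  = \beta+f_x\,d\varphi_1-f_y\,d\varphi_2 \;,
\end{equation}
where $\beta$ is a suitable contact form for $\xi$.

Lisi, Marinkovi\'c and Niederkr\"uger \cite{LMN} discovered that this
construction does not distinguish a monodromy from its inverse, even
though one of the two contact structures on $V$ may be Weinstein
fillable and the other overtwisted.  Our aim is to give a simpler
proof of their theorem.

The idea is to forget the contact structure on $V$.  What remains of a
contact open book is a \emph{Liouville open book} in the sense of
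Giroux \cite{Giroux}: each page carries the symplectic form induced by
$d(\beta/\abs{f})$.  Many pairs $(\beta,f)$ represent the same
Liouville open book, and $\beta$ need not be a contact form.  In
Section~\ref{sec:forms} we show that any of these pairs can be used.

\begin{maintheorem}\label{thm:A}
  If $(\beta,f)$ represents a Liouville open book on a closed
  manifold $V$, then $B(\beta,f)$ is a contact form on $V\times\TT^2$.
  Up to isotopy, its kernel depends only on the Liouville open book.
\end{maintheorem}

Replacing $f$ by $\bar f$ runs through the same pages backwards, and
so inverts the monodromy.  In \eqref{eq:B}, on the other hand, it
amounts to replacing $w$ by $\bar w$.  This is the whole argument of
Section~\ref{sec:inverse}, which proves the theorem in every dimension
and for every page and monodromy.

\begin{maintheorem}[{\cite[Theorem~B]{LMN}}]\label{thm:B}
  Let $(F,\omega)$ be an ideal Liouville domain, and let
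  $\phi\in\Diff_\p(F,\omega)$.  If the closed contact manifolds
  $(V,\xi_+)$ and $(V,\xi_-)$ are supported by the abstract Liouville
  open books $(F,\omega,\phi)$ and $(F,\omega,\phi^{-1})$, then their
  Bourgeois structures on $V\times\TT^2$ are contactomorphic.
\end{maintheorem}

The only earlier proof known to us is the one in \cite[Section~3]{LMN}.
It has three steps.  First, for a specially chosen $f$ and a large
constant $C$, the form $\alpha_-=\alpha_+-C\,\abs{f}^2\,d\vartheta$ is
shown to be contact and adapted to the reversed open book.  Next, its
monodromy is computed with spinning vector fields.  Finally, the
Bourgeois forms of $\alpha_+$ and $\alpha_-$ are compared by a shear
and a reflection of the torus.  In our proof the first two steps
disappear, and so does the shear.  We construct no contact form on $V$
and make no estimate.

Both proofs use Gray stability, and both use the dictionary between
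Liouville open books and abstract ones, which is quoted from Giroux in
\cite{LMN}.  We need only that page and monodromy determine a
Liouville open book.  This has nothing to do with the Bourgeois
construction or with inverting the monodromy, but for completeness we
prove it in Appendix~\ref{appendix}.

Several ingredients have appeared before.  The reflection of the torus
comes from \cite{LMN}, as does formula~\eqref{eq:volume}, which is
obtained there for contact $\beta$ in the proof of Lemma~2.2.  The
third step described above includes the observation that the contact
volume is constant along the segment between two particular forms, and
Theorem~\ref{thm:A} extends this to arbitrary representations.
Bowden, Gironella and Moreno \cite[Section~2]{BGM} state Bourgeois'
theorem for adapted $1$-forms that are not assumed to be contact.
Avdek and Zhou \cite[Section~2.2]{AZ} deform away the
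$d\vartheta$-term when the monodromy is trivial.

In Section~\ref{sec:fillings} we also recover, in a few lines, the
fillings of \cite[Theorem~A]{LMN}.  The obstruction to subcritical
fillings in \cite[Theorem~C]{LMN} is an independent statement about
general contact manifolds, and we do not discuss it.

\section{The Bourgeois form of a Liouville open book}\label{sec:forms}

Let $V$ be a closed manifold of dimension $2n+1\ge3$.  A smooth
function $f=\rho\,e^{i\vartheta}\colon V\to\CC$ \defin{defines an open
book} $(K,\vartheta)$ if $0$ is a regular value, the binding
$K=f^{-1}(0)$ is non-empty, and $\vartheta$ is a submersion on
$V\setminus K$.  The pages $F_t=K\cup\{\vartheta=t\}$ are compact
hypersurfaces with boundary $K$.  Two functions defining the same open
book differ by a smooth positive factor.\footnote{Near $K$, use
$f_0=x+iy$ as part of a coordinate system.  From
$x\ImaginaryPart f_1=y\RealPart f_1$ we see that $\RealPart f_1$
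vanishes on $\{x=0\}$.  Hence $\RealPart f_1=gx$ with $g$ smooth, and
$f_1=gf_0$.  Along $K$ we have $df_1=g\,df_0$, so $g$ has no zeros.}

\begin{definition}\label{def:rep}
  Let $f$ define an open book, let $\beta$ be a $1$-form on $V$, and
  put $\lambda=\beta/\rho$ on $V\setminus K$.  Suppose that
  \begin{itemize}
  \item[(i)] $\beta$ restricts to a contact form on $K$;
  \item[(ii)] $d\lambda$ restricts to a symplectic form $\omega_t$ on
    the interior of each page $F_t$.
  \end{itemize}
  Then $(K,\vartheta,\omega_t)$ is a \defin{Liouville open book}, and
  $(\beta,f)$ is a \defin{representation} of it.
\end{definition}

The two conditions say that each $(F_t,\omega_t)$ is an ideal
Liouville domain with Liouville form $\lambda$ (see the appendix).
Every open book supporting a contact structure $\xi$ has a
representation $(\alpha,f)$ with $\ker\alpha=\xi$, and for given $f$
the possible $\alpha$ form a convex cone
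\cite[Proposition~18]{Giroux}.  The \defin{Bourgeois structure} of the
contact open book is by definition $\ker B(\alpha,f)$; these choices
affect it only by an isotopy.

\begin{lemma}\label{lem:volume}
  Let $f$ define an open book, let $\beta$ be any $1$-form on $V$, and
  write $B=B(\beta,f)$ and $\lambda=\beta/\rho$.  On
  $(V\setminus K)\times\TT^2$,
  \begin{equation}\label{eq:volume}
    B\wedge(dB)^{n+1} = (n+1)\,\rho^{n+2}\,
    d\vartheta\wedge(d\lambda)^n\wedge d\varphi_1\wedge d\varphi_2 \;.
  \end{equation}
  The form $B$ is contact if and only if $(\beta,f)$ represents a
  Liouville open book.
\end{lemma}

\begin{proof}
  We have $B=\rho\,(\lambda+\eta)$, where
  $\eta=\cos\vartheta\,d\varphi_1-\sin\vartheta\,d\varphi_2$ satisfies
  $(d\eta)^2=0$ and
  $\eta\wedge d\eta=d\vartheta\wedge d\varphi_1\wedge d\varphi_2$.
  Both $(d\lambda)^{n+1}$ and
  $\lambda\wedge(d\lambda)^n\wedge d\vartheta$ vanish on
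  $V\setminus K$ for degree reasons, and $d\eta$ is a multiple of
  $d\vartheta$.  Therefore
  \[
    (\lambda+\eta)\wedge(d\lambda+d\eta)^{n+1}
    =(n+1)\,(d\lambda)^n\wedge\eta\wedge d\eta \;,
  \]
  which gives \eqref{eq:volume}.  So $B$ is contact away from the
  binding exactly when (ii) holds.  At points of $K\times\TT^2$ we
  have $B=\beta$ and
  $dB=d\beta+df_x\wedge d\varphi_1-df_y\wedge d\varphi_2$, so that
  \[
    B\wedge(dB)^{n+1}=n(n+1)\,\beta\wedge(d\beta)^{n-1}\wedge
    df_x\wedge df_y\wedge d\varphi_1\wedge d\varphi_2 \;.
  \]
  This is non-zero exactly when (i) holds.
\end{proof}

\begin{againA}
  If $(\beta,f)$ represents a Liouville open book on a closed
  manifold $V$, then $B(\beta,f)$ is a contact form on $V\times\TT^2$.
  Up to isotopy, its kernel depends only on the Liouville open book.
\end{againA}

\begin{proof}
  The first claim is part of the lemma.  Let $(\beta_0,f_0)$ and
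  $(\beta_1,f_1)$ represent the same Liouville open book.  Multiplying
  both entries of a pair by a positive function changes neither
  $\lambda$ nor $\ker B$, so we may assume that $f_0=f_1=f$.  Put
  \[
    \beta_s=(1-s)\,\beta_0+s\,\beta_1 \quad\text{and}\quad
    B_s=B(\beta_s,f)\;, \qquad s\in[0,1]\;.
  \]
  The restriction of $d(\beta_s/\rho)$ to $\Int F_t$ is $\omega_t$ for
  every $s$.  Because of the factor $d\vartheta$, the right-hand side
  of \eqref{eq:volume} involves only these restrictions.  Thus
  \[
    B_s\wedge(dB_s)^{n+1}=B_0\wedge(dB_0)^{n+1}
  \]
  away from $K\times\TT^2$, and by continuity everywhere.  All $B_s$
  are therefore contact forms, and Gray stability \cite{Gray} provides
  the isotopy.
\end{proof}

\section{Reversing the open book}\label{sec:inverse}

For an ideal Liouville domain $(F,\omega)$, let $\Diff_\p(F,\omega)$
be the group of diffeomorphisms that preserve $\omega$ and fix $\p F$
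pointwise.  We first spell out the hypothesis of Theorem~\ref{thm:B}.

\begin{definition}\label{def:monodromy}
  A Liouville open book has \defin{page} $(F,\omega)$ and
  \defin{monodromy} $\phi\in\Diff_\p(F,\omega)$ if there is a smooth
  family of diffeomorphisms $j_t\colon F\to F_t$, $t\in\RR$, all equal
  on $\p F$, such that
  \[
    j_t^*\omega_t=\omega \quad\text{and}\quad
    j_{t+2\pi}=j_t\circ\phi \;.
  \]
  A contact manifold is \defin{supported by} $(F,\omega,\phi)$ if it
  has a contact open book with a representation whose page is
  $(F,\omega)$ and whose monodromy is $\phi$.
\end{definition}

This is the usual notion: the family $j_t$ is given by the flow of a
spinning vector field, or by the mapping torus of $\phi$.  Only the
isotopy class of $\phi$ in $\Diff_\p(F,\omega)$ matters, since the
maps $j_t$ with $0\le t\le2\pi$ can be precomposed with an isotopy
that is stationary near its ends.  Liouville open books with the same
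page and monodromy are diffeomorphic (Proposition~\ref{prop:unique}).

\begin{againB}
  Let $(F,\omega)$ be an ideal Liouville domain, and let
  $\phi\in\Diff_\p(F,\omega)$.  If the closed contact manifolds
  $(V,\xi_+)$ and $(V,\xi_-)$ are supported by the abstract Liouville
  open books $(F,\omega,\phi)$ and $(F,\omega,\phi^{-1})$, then their
  Bourgeois structures on $V\times\TT^2$ are contactomorphic.
\end{againB}

\begin{proof}
  Let $(\alpha_\pm,f_\pm)$ be representations with page $(F,\omega)$
  and monodromy $\phi^{\pm1}$, where $\ker\alpha_\pm=\xi_\pm$.  The
  pair $(\alpha_-,\bar f_-)$ represents a Liouville open book with the
  same symplectic pages as $(\alpha_-,f_-)$, in the opposite order.
  Replacing $j_t$ by $j_{-t}$ in Definition~\ref{def:monodromy} shows
  that its page is $(F,\omega)$ and its monodromy is $\phi$.

  After a diffeomorphism of $V$, the pairs $(\alpha_+,f_+)$ and
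  $(\alpha_-,\bar f_-)$ therefore represent the same Liouville open
  book.  By Theorem~\ref{thm:A}, the kernels of $B(\alpha_+,f_+)$ and
  $B(\alpha_-,\bar f_-)$ are isotopic.  Finally, the reflection
  $\sigma(p,w)=(p,\bar w)$ of $V\times\TT^2$ satisfies
  \[
    \sigma^*B(\alpha_-,f_-)=\alpha_-+\RealPart(f_-\,d\bar w)
    =\alpha_-+\RealPart(\bar f_-\,dw)=B(\alpha_-,\bar f_-) \;.
    \qedhere
  \]
\end{proof}

\begin{remark}
  After the identification made in this proof, $\alpha_+$ and
  $\alpha_-$ induce opposite orientations on $V$.  The segment between
  them must therefore leave the set of contact forms.  This is why
  Theorem~\ref{thm:A} has to allow arbitrary representations.
\end{remark}

\section{Two constructions of fillings}\label{sec:fillings}

This section is not needed for Theorem~\ref{thm:B}.  Its two
propositions make up \cite[Theorem~A]{LMN}.  The first goes back to
\cite[Example~1.1]{MNW}, see also \cite{Gironella}, and we follow the
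rescaling argument used there.  A compact symplectic manifold
$(W,\omega)$ with oriented boundary $V$ is a \defin{weak filling} of
$(V,\ker\alpha)$ if $\alpha\wedge(T\,d\alpha+\omega)^n>0$ for all
$T\ge0$.

\begin{proposition}
  If $(W,\omega)$ is a weak filling of $(V,\xi)$, then every Bourgeois
  structure of $(V,\xi)$ is isotopic to one that is weakly filled by
  $(W\times\TT^2,\omega\oplus\vol_{\TT^2})$.
\end{proposition}

\begin{proof}
  Let $(\alpha,f)$ represent the contact open book.  By
  Lemma~\ref{lem:volume}, the forms $B_\epsilon=B(\alpha,\epsilon f)$
  with $\epsilon>0$ are contact, so their kernels are isotopic.
  Counting factors of $d\varphi_1$ and $d\varphi_2$ gives
  \[
    B_\epsilon\wedge(T\,dB_\epsilon+\omega+\vol_{\TT^2})^{n+1}
    =\epsilon^2\,B_1\wedge(T\,dB_1+\omega)^{n+1}
    +(n+1)\,\alpha\wedge(T\,d\alpha+\omega)^n\wedge\vol_{\TT^2} \;.
  \]
  Relative to a fixed volume form, both summands are polynomials in
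  $T$ with everywhere positive leading coefficient.  For $T\ge0$, the
  first is thus at least $-C\epsilon^2$ for some constant $C$.  The
  second is positive by assumption, hence at least some $\delta>0$.
  It suffices to take $C\epsilon^2<\delta$.
\end{proof}

Now let $W$ be a Weinstein manifold with Liouville form $\lambda_W$
and Lyapunov function $h$.  For $c$ above all critical values, the
level set $V=\{h+\abs{z}^2=c\}\subset W\times\CC$ has the contact form
$\alpha=\lambda_W+\frac12\,(x\,dy-y\,dx)$ and the open book defined by
$f=z=x+iy$.

\begin{proposition}
  The Bourgeois structure of this open book is filled by the Weinstein
  manifold $W\times T^*\TT^2$.  In particular, if $W\times\CC$ is a
  $k$-fold stabilization, this filling is $(k-1)$-subcritical.
\end{proposition}

\begin{proof}
  Identify $\CC\times\TT^2$ with $T^*\TT^2$ so that $\RealPart(z\,dw)$
  is the canonical $1$-form.  Then $V\times\TT^2$ is a level set of
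  $h+\abs{z}^2$ in $W\times T^*\TT^2$, it is transverse to the
  Liouville field, and the induced contact form is $B(\lambda_W,z)$.
  By Lemma~\ref{lem:volume}, $(\lambda_W,z)$ represents a Liouville
  open book.  The pair $(\alpha,z)$ represents the same one, because
  $x\,dy-y\,dx$ vanishes on every page.  Now apply
  Theorem~\ref{thm:A}.
\end{proof}

\appendix

\section{Liouville open books with the same page and
  monodromy}\label{appendix}

We prove here the part of Giroux's dictionary that was used in
Section~\ref{sec:inverse}.  No novelty is claimed; the argument adapts
the proofs of \cite[Corollary~5 and Lemma~15]{Giroux}.

Let $F$ be a compact manifold with boundary, and let $u\ge0$ be a
function with regular zero set $\p F$.  A symplectic form $\omega$ on
$\Int F$ makes $F$ an \defin{ideal Liouville domain} if it has a
primitive $\lambda$ such that $u\lambda$ extends smoothly to $F$ and
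restricts to a contact form on $\p F$.  Such a $\lambda$ is a
\defin{Liouville form}.  We quote two facts
\cite[Propositions~2 and~3]{Giroux}.
\begin{itemize}
\item The cooriented contact structure on $\p F$ depends only on
  $\omega$.  In particular, the Liouville forms make up a convex set.
  We fix a contact form $\gamma$ for this structure.
\item For every Liouville form $\lambda$ there is a unique embedding
  $c_\lambda\colon\p F\times[0,\infty)\to F$ with $c_\lambda(q,0)=q$
  and $c_\lambda^*\lambda=\gamma/r$, where $r$ is the second
  coordinate.
\end{itemize}
The curves $r\mapsto c_\lambda(q,r)$ are the orbits of the Liouville
field divided by $u$, a vector field that is smooth on $F$ and
transverse to $\p F$.  Their parametrization is fixed by the equation
$c_\lambda^*\lambda=\gamma/r$.  This description shows that
$c_\lambda$ depends smoothly on parameters, and that any collar
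$\p F\times[0,\epsilon)\to F$ with the same two properties is a
restriction of $c_\lambda$.

\begin{proposition}\label{prop:unique}
  Suppose that Liouville open books $(K,\vartheta,\omega_t)$ on $V$
  and $(K',\vartheta',\omega'_t)$ on $V'$ both have page $(F,\omega)$
  and monodromy $\phi$.  Then there is a diffeomorphism
  $\Psi\colon V\to V'$ that maps $(F_t,\omega_t)$ to
  $(F'_t,\omega'_t)$ for every $t$.
\end{proposition}

\begin{proof}
  Choose a representation $(\beta,f)$ and a family $j_t$ as in
  Definition~\ref{def:monodromy}, identify $K$ with $\p F$, and put
  $\lambda_t=j_t^*(\beta/\abs{f})$.  These are Liouville forms on
  $(F,\omega)$, and $\lambda_{t+2\pi}=\phi^*\lambda_t$.  Primes denote
  the same objects for $V'$.  The maps $j'_t\circ j_t^{-1}$ fit
  together to a bijection $V\to V'$ with all the required properties,
  except perhaps smoothness along the binding.  We correct this in two
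  steps.

  \smallskip\noindent\textbf{Step 1.}
  \emph{For small $\epsilon$, the formula
  $\tau(q,re^{it})=j_t\bigl(c_{\lambda_t}(q,r)\bigr)$ defines a smooth
  tubular neighborhood $\tau\colon K\times\DD_\epsilon\to V$.}

  Near $K$, the map $f$ is a proper submersion, and $\beta$ induces a
  contact structure $\zeta=\ker\beta\cap\ker df$ on its fibers.  The
  $d\beta$-orthogonal complement of $\zeta$ in $\ker\beta$ is a
  connection for $f$.  Parallel transport along the rays from $0$
  identifies a neighborhood of $K$ smoothly with a product
  $K\times\DD_\delta$, in such a way that $f(q,z)=z$ and the radial
  field $\p_\rho$ is horizontal.

  On a page, the kernel of $\beta$ is $\zeta\oplus\RR\,\p_\rho$, and
  $\mathcal{L}_{\p_\rho}\beta=\iota_{\p_\rho}d\beta$ vanishes on it.
  The kernel is thus invariant under $\p_\rho$, so $\beta$ restricts
  to $g\gamma$ on each page, for a positive function $g$.  This
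  function is smooth on $K\times\DD_\delta$, since it is the value of
  $\beta$ on the Reeb field of $\gamma$.  Hence $(q,z/g)$ are smooth
  coordinates near $K$.  Writing $z/g=re^{it}$, the page $F_t$ is
  still given by the angle $t$, and $\beta/\abs{f}$ restricts to
  $\gamma/r$ on it.  By the uniqueness of collars, $\tau$ is the
  inverse of this coordinate map.

  \smallskip\noindent\textbf{Step 2.}
  \emph{There is a smooth family $\psi_t\in\Diff_\p(F,\omega)$ such
  that $\psi_t\circ c_{\lambda_t}=c_{\lambda'_t}$ for $r\le1$ and
  $\psi_{t+2\pi}=\phi^{-1}\circ\psi_t\circ\phi$.}

  Choose once and for all a smooth function $\chi(r)$ equal to $1$ for
  $r\le1$ and to $0$ for $r\ge2$.  For given $t$, consider the closed
  form $\kappa=\lambda'_t-\lambda_t$, the Liouville forms
  $\mu_s=\lambda_t+s\kappa$ with $s\in[0,1]$, and their collars
  $c_s=c_{\mu_s}$.  The vector field $Z_s=(\p_sc_s)\circ c_s^{-1}$ is
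  defined on the image of $c_s$ and vanishes on $\p F$.
  Differentiating $c_s^*\mu_s=\gamma/r$ gives
  $\iota_{Z_s}\omega=-\kappa-d\bigl(\mu_s(Z_s)\bigr)$.  Let $\chi_s$
  be $\chi\circ c_s^{-1}$ extended by zero, and define $X_s$ on
  $\Int F$ by
  \[
    \iota_{X_s}\omega=-\kappa-d\bigl(\chi_s\,\mu_s(Z_s)\bigr) \;.
  \]
  This field is symplectic and equals $Z_s$ on $c_s(\{r\le1\})$, so it
  extends smoothly by zero to $\p F$.  Its time-$1$ flow $\psi_t$ lies
  in $\Diff_\p(F,\omega)$ and carries $c_0$ to $c_1$ for $r\le1$.  The
  construction is smooth in $t$.  Replacing $t$ by $t+2\pi$ pulls back
  $\kappa$, $\mu_s$, $Z_s$ and $\chi_s$ by $\phi$, and hence
  conjugates $\psi_t$ as claimed.

  \smallskip
  Now set $\Psi=j'_t\circ\psi_t\circ j_t^{-1}$ on $F_t$.  By Step~2
  this expression is $2\pi$-periodic in $t$.  It thus defines a
  bijection $V\to V'$ that matches the symplectic pages and is a
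  diffeomorphism away from the bindings.  Near $K$ we have
  $\Psi=\tau'\circ\tau^{-1}$, which is a diffeomorphism by Step~1.
\end{proof}

\end{document}
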